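\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}

\title{Diameters of Interchange Graphs\\ for Two-way Zero-one Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brualdi conjectured in 1980 that any two $m\times n$ zero-one tables with the same row sums and column sums are joined by at most $mn/4$ interchanges. The best general bound known to us is $5mn/12$. We prove the conjecture asymptotically, with the bound $mn/4+\frac32mn^{3/4}$ for all $m$ and $n$, and we prove it exactly whenever $n\ge m^{19}$. In the same two senses we confirm the conjecture of Brualdi and Shen that an Eulerian orientation of $K_{m,n}$ decomposes into directed $4$-cycles.
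\end{abstract}

\section{Introduction}

\citet{ryser} showed that zero-one tables with given row sums and column sums are connected by interchanges, which replace a $2\times2$ subtable $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or conversely. These moves are now a standard tool for exact conditional tests (\citet{ds}, \citet{ht}). The graph they define on the tables with given sums is called the \emph{interchange graph}.

In this article we study its diameter. \citet{brualdi} conjectured that for $m\times n$ tables the diameter is at most $mn/4$. \citet{walkup} had expressed the distance between two tables through cycle decompositions of a digraph, and his formula gives the bound $mn/2$. This was improved in lower order terms by \citet{qian}, to $(3+\sqrt{17})mn/16$ by \citet{bs}, and to $5mn/12$ by \citet{sy}.

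For two tables that differ in every cell, the conjecture says that an Eulerian orientation of the complete bipartite graph $K_{m,n}$ decomposes into $mn/4$ directed $4$-cycles. This was conjectured separately by \citet{bs}. \citet{yuster} found $(1-o(1))mn/(4+\sqrt8)$ arc-disjoint directed $4$-cycles in such an orientation.

The bounds of Brualdi and Shen and of Shen and Yuster come from interchanges that correct four cells at once. Even between distant tables there may be no such interchange.

\begin{example}
Consider the two tables
\[
X=\begin{array}{|c|c|c|}\hline 1&0&0\\\hline 0&1&0\\\hline 0&0&1\\\hline\end{array}\,,\qquad
Y=\begin{array}{|c|c|c|}\hline 0&1&0\\\hline 0&0&1\\\hline 1&0&0\\\hline\end{array}\,,
\]
and replace each cell by a constant $k\times k$ block. The resulting tables differ in two thirds of their cells, but no interchange corrects four cells. Their distance is $2k^2$, and every path between them changes cells on which they already agree.
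\end{example}

\citet{hty} also handle such cells in two-way subtable sum problems. Building on \citet{ta}, they reduce the $L_1$-norm of $X-Y$ in several steps. A step may be applied to either table, and it only has to leave the norm no larger. We use steps of the same kind in Lemma \ref{lem:cycle}. Averaging over all pairs of rows gives a fractional combination of such steps with total weight at most $mn/4$, and the remaining work is to round it.

In this paper we show that the rounding costs at most $\frac32mn^{3/4}$ further moves, and that the bound $mn/4$ holds exactly when $n\ge m^{19}$. Thus Brualdi's conjecture is true asymptotically, and it is true for every number of rows once there are sufficiently many columns. We do not prove the exact bound for all pairs $(m,n)$.

Section \ref{sec:prelim} sets up the problem and relates the distance to the $L_1$-norm. Section \ref{sec:main} states and proves the bounds. Section \ref{sec:remarks} describes what remains open.

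\section{Preliminaries}\label{sec:prelim}

\subsection{Zero-one tables and their interchange graphs}

Let $r=(r_1,\ldots,r_m)$ and $s=(s_1,\ldots,s_n)$. Write ${\cal F}(r,s)$ for the set of $m\times n$ zero-one tables $X=\{x_{ij}\}$ with row sums $r$ and column sums $s$. We assume that this set is nonempty.

A \emph{move} is an integer array $Z=\{z_{ij}\}$ whose row sums and column sums are all zero. Its $j$-th column is denoted by $z_j$, and $\Vert Z\Vert_1=\sum_{i,j}|z_{ij}|$. For $i\ne i'$ and $j\ne j'$, the \emph{basic move} $B(i,i';j,j')$ has $+1$ at $(i,j)$ and $(i',j')$, has $-1$ at $(i,j')$ and $(i',j)$, and is zero elsewhere. The negative of a basic move is a basic move.

The interchange graph $G(r,s)$ has vertex set ${\cal F}(r,s)$, and two tables are adjacent if they differ by a basic move. Let $d(X,Y)$ be the distance in this graph.

\begin{definition}
The length $\varphi(Z)$ of a move $Z$ is the least number of basic moves, repetitions allowed, whose sum is $Z$.
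\end{definition}

This definition puts no condition on the partial sums. Hence $\varphi(Z+Z')\le\varphi(Z)+\varphi(Z')$.

\subsection{Reduction of $L_1$-norm and the distance}

For a move $Z$, let $D(Z)$ be the following digraph on the rows and columns. It has $z_{ij}$ arcs from $i$ to $j$ if $z_{ij}>0$, and $-z_{ij}$ arcs from $j$ to $i$ if $z_{ij}<0$. It is Eulerian, meaning that each vertex has equal indegree and outdegree. So its arcs decompose into directed cycles. Let $c(Z)$ be the largest number of cycles in such a decomposition.

The next lemma uses the three-cell sign pattern of \citet[Section 2.2]{hty}.

\begin{lemma}\label{lem:cycle}
Let $X,Y\in{\cal F}(r,s)$. If the arcs of $D(X-Y)$ form one cycle of length $2k$, then $d(X,Y)\le k-1$.
\end{lemma}

\begin{proof}
For $k=2$ the difference is a basic move. Let $k\ge3$ and take consecutive arcs $j'\to i\to j\to i'$. On these rows and columns $X-Y$ is
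\[
\begin{array}{crr} & j&j'\\ i&1&-1\\ i'&-1&0\end{array}\,.
\]
Let $B=B(i,i';j,j')$. If $x_{i'j'}=y_{i'j'}=1$, then $X-B$ is a zero-one table. If $x_{i'j'}=y_{i'j'}=0$, then $Y+B$ is a zero-one table. In both cases one interchange turns the difference into $X-Y-B$, whose digraph is a cycle of length $2k-2$. The lemma follows by induction.
\end{proof}

The formula for $d(X,Y)$ in the next proposition is due to \citet{walkup}. We include a proof because we need it for arbitrary sums of basic moves.

\begin{proposition}\label{prop:walkup}
Every move $Z$ satisfies
\[
\varphi(Z)=\tfrac12\Vert Z\Vert_1-c(Z)\le\tfrac12\Vert Z\Vert_1 .
\]
Moreover $d(X,Y)=\varphi(X-Y)$ for all $X,Y\in{\cal F}(r,s)$.
\end{proposition}

\begin{proof}
Decompose $D(Z)$ into $c(Z)$ cycles. A move whose digraph is a cycle is the difference of two zero-one tables, so Lemma \ref{lem:cycle} gives $\varphi(Z)\le\frac12\Vert Z\Vert_1-c(Z)$. If $Z=X-Y$, we may subtract the cycles from $X$ one at a time, and each intermediate table is a zero-one table. Therefore
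\[
\varphi(Z)\le d(X,Y)\le\tfrac12\Vert Z\Vert_1-c(Z).
\]

Conversely, let $Z=B_1+\cdots+B_t$ with basic moves $B_k$. The union of the digraphs $D(B_k)$ has $4t$ arcs and is decomposed into $t$ cycles. So half the number of arcs minus the number of cycles equals $t$.

We obtain $D(Z)$ from this union by repeatedly deleting two opposite arcs. If the two arcs lie in one cycle, they form that cycle. If they lie in different cycles, the remaining arcs of these two cycles form a nonempty Eulerian digraph, which we decompose again. In either case we lose two arcs and at most one cycle. Hence $\frac12\Vert Z\Vert_1-c(Z)\le t$.
\end{proof}

\section{Bounds on the diameter}\label{sec:main}

In this section we prove two theorems. Put
\[
\varepsilon(m,n)=\min\Big\{\frac32mn^{3/4},\ \frac14m^{5/2}\Big\}.
\]

\begin{theorem}\label{th:asym}
For all $m$, $n$, $r$ and $s$,
\[
\diam G(r,s)\le\sum_{j=1}^n\frac{s_j(m-s_j)}{m}+\varepsilon(m,n)\le\frac{mn}{4}+\varepsilon(m,n).
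\]
\end{theorem}

\begin{theorem}\label{th:exact}
Suppose that $n\ge m^{19}$, or that $m$ is odd and $n\ge m^{7/2}$. Then $\diam G(r,s)\le mn/4$ for all $r$ and $s$.
\end{theorem}

By transposing we may take $m\le n$. Thus the diameter is at most $(1+o(1))mn/4$ as soon as one of the two dimensions tends to infinity. Theorem \ref{th:asym} also gives the exact bound $mn/4$ whenever $\sum_j(s_j-m/2)^2\ge m\,\varepsilon(m,n)$.

For digraphs the theorems have the following consequence.

\begin{corollary}\label{cor:cycles}
Let $D$ be an Eulerian orientation of a subgraph of $K_{m,n}$ with $e$ edges.
\begin{enumerate}
\item[{\rm (i)}] $D$ has at least $e^2/(4mn)-\varepsilon(m,n)$ arc-disjoint directed cycles.
\item[{\rm (ii)}] If $e=mn$, then $D$ has at least $mn/4-3\varepsilon(m,n)$ arc-disjoint directed $4$-cycles.
\item[{\rm (iii)}] If $e=mn$ and $n\ge m^{19}$, then $D$ decomposes into directed $4$-cycles.
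\end{enumerate}
\end{corollary}

\begin{proof}
Write $D=D(X-Y)$ for zero-one tables $X,Y$ with disjoint supports. They have the same row sums and column sums, and $e=2\sum_js_j$. Let $c=c(X-Y)$. By Proposition \ref{prop:walkup} and Theorem \ref{th:asym},
\[
c\ge\sum_j\frac{s_j^2}{m}-\varepsilon(m,n)\ge\frac{e^2}{4mn}-\varepsilon(m,n),
\]
which is (i). Now let $e=mn$, and suppose that $c_4$ of the $c$ cycles have length four. Then $mn\ge4c_4+6(c-c_4)$, so $c_4\ge3c-mn/2$. This gives (ii). Under the hypothesis of (iii), Theorem \ref{th:exact} gives $c\ge mn/4$, and so $c_4\ge mn/4$.
\end{proof}

The proofs are arranged as follows. Section \ref{sec:lower} shows that the main terms cannot be lowered. In Section \ref{sec:flows} we describe sums of basic moves by flows between the rows, and in Section \ref{sec:asym} we round these flows to prove Theorem \ref{th:asym}. Section \ref{sec:bisection} prepares the tools for removing the rounding error, and Section \ref{sec:exact} proves Theorem \ref{th:exact}.

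\subsection{Lower bounds}\label{sec:lower}

Let $m$ and $n$ be even. A checkerboard table and its complement have the same sums and differ in $mn$ cells, so their distance is at least $mn/4$. Hence Theorem \ref{th:exact} is sharp for even $m$ and $n$.

The first sum in Theorem \ref{th:asym} is also attained for square tables with constant sums. To see this we use a triangular set in the sense of \citet{hty}.

\begin{proposition}
Let $m=n$, and let every row sum and column sum equal $k$. Then
\[
k(n-k)\le\diam G(r,s)\le k(n-k)+\tfrac32n^{7/4}.
\]
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{th:asym}. Let $S=\{(i,j)\mid i\le j\}$. The rows of $S$ are nested, so $S$ never meets a $2\times2$ subtable in exactly one of its two diagonals. Therefore a basic move changes the sum over $S$ by at most one.

Let $X$ have its ones where $j-i\equiv0,\ldots,k-1\pmod n$, and let $Y$ have its ones where $i-j\equiv1,\ldots,k\pmod n$. Their sums over $S$ are $kn-k(k-1)/2$ and $k(k+1)/2$. The difference is $k(n-k)$.
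\end{proof}

\subsection{Flows between rows}\label{sec:flows}

A \emph{flow} is a real array $y(a,b)=-y(b,a)$ indexed by pairs of rows. Its norm and its boundary are
\[
\Vert y\Vert=\sum_{a<b}|y(a,b)|,\qquad \partial y(a)=\sum_by(a,b).
\]
The \emph{arc} $[a,b]$ is the flow of one unit from $a$ to $b$. Thus $[b,a]=-[a,b]$ and $\partial[a,b]=e_a-e_b$, where $e_a$ is a unit vector. For a vector $z$ indexed by the rows, let $\nabla z$ be the flow with entries $z(a)-z(b)$.

We shall assign a flow to each column. An arc $[a,b]$ in column $j$ and the opposite arc in column $j'$ together make up the basic move $B(a,b;j,j')$. The next lemma measures the cost when the arcs do not pair up exactly.

\begin{lemma}\label{lem:flows}
Let $Z$ be a move, let $y_1,\ldots,y_n$ be integer flows, and put $W=\sum_jy_j$. Then
\[
\varphi(Z)\le\frac12\sum_j\Vert y_j\Vert+\frac12\Vert W\Vert+\sum_j\Vert z_j-\partial y_j\Vert_1 .
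\]
\end{lemma}

\begin{proof}
Put $y'_1=y_1-W$ and $y'_j=y_j$ for $j\ge2$, so that $\sum_jy'_j=0$. Let $Z'$ be the array with columns $\partial y'_j$. For $a<b$ let $v_{ab}=(y'_1(a,b),\ldots,y'_n(a,b))$, regarded as a row vector. Then
\[
Z'=\sum_{a<b}(e_a-e_b)\,v_{ab}.
\]
Each $v_{ab}$ is an integer vector with sum zero, so the corresponding term is a sum of $\frac12\Vert v_{ab}\Vert_1$ basic moves. Hence $Z'$ is a move and
\[
\varphi(Z')\le\frac12\sum_j\Vert y'_j\Vert\le\frac12\sum_j\Vert y_j\Vert+\frac12\Vert W\Vert .
\]
Since $\sum_jz_j=0$, we have $\partial W=\sum_j(\partial y_j-z_j)$. Therefore $\Vert Z-Z'\Vert_1\le2\sum_j\Vert z_j-\partial y_j\Vert_1$. Now apply Proposition \ref{prop:walkup} to $Z-Z'$.
\end{proof}

Let $I$ be a set of $t$ rows. Let $z\in\{0,\pm1\}^I$ take the value $+1$ on a set $P$ and the value $-1$ on a set $N$, where $|P|=|N|=p$. Choose independently a uniform bijection $\pi:P\to N$ and a uniform row $c\in I$. We call
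\[
y=\begin{cases}\displaystyle\sum_{a\in P}[a,\pi(a)]&\text{if }z(c)\ne0,\\[3mm]
\displaystyle\sum_{a\in P}\big([a,c]+[c,\pi(a)]\big)&\text{if }z(c)=0\end{cases}
\]
the \emph{random flow} of $z$ on $I$. The second case passes through a cell that needs no correction. It is the source of the steps that reduce the $L_1$-norm by less than four.

\begin{lemma}\label{lem:random}
The random flow has entries in $\{0,\pm1\}$ and satisfies $\partial y=z$ and $\Vert y\Vert\le t$. Moreover
\[
\E\,y(a,b)=\frac{z(a)-z(b)}{t}\quad(a,b\in I),\qquad
\E\Vert y\Vert=\frac{2p(t-p)}{t}\le\frac t2 .
\]
\end{lemma}

\begin{proof}
The first assertions are immediate, and there is nothing more to prove if $p=0$. For $a\in P$ and $b\in N$, the arc $[a,b]$ occurs with probability $(2p/t)(1/p)=2/t$. If $z(c)=0$, each of $[a,c]$ and $[c,b]$ occurs with probability $1/t$. No other arcs occur. Finally $\E\Vert y\Vert=p\cdot2p/t+2p\cdot(t-2p)/t$.
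\end{proof}

The mean is linear in $z$. Since the columns of a move add up to zero, their random flows on the set of all rows cancel in expectation. It remains to control the fluctuation.

\begin{lemma}\label{lem:variance}
Let $y_j$ be independent flows with entries in $\{0,\pm1\}$, all supported on a fixed set of $M$ unordered pairs of rows. Then $W=\sum_jy_j$ satisfies
\[
\E\Vert W-\E W\Vert\le\Big(M\sum_j\E\Vert y_j\Vert\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The variance of $W(a,b)$ is at most $\sum_j\E\,y_j(a,b)^2=\sum_j\E|y_j(a,b)|$. Sum the standard deviations over the $M$ pairs and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A proof of the asymptotic bound}\label{sec:asym}

From now on $Z$ is a move with entries in $\{0,\pm1\}$. Let $p_j$ be the number of entries $+1$ in its $j$-th column, and put
\[
L(Z)=\sum_{j=1}^n\frac{p_j(m-p_j)}{m}.
\]
If $Z=X-Y$ with $X,Y\in{\cal F}(r,s)$, then $p_j\le\min\{s_j,m-s_j\}$, and so $p_j(m-p_j)\le s_j(m-s_j)$. By Proposition \ref{prop:walkup}, Theorem \ref{th:asym} follows from the two propositions below.

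The first uses the vertex argument behind the Shapley--Folkman lemma (\citet{starr}).

\begin{proposition}\label{prop:few}
$\varphi(Z)\le L(Z)+\frac14m^{5/2}$.
\end{proposition}

\begin{proof}
Let $F_j$ be the finite set of values of the random flow of $z_j$ on all $m$ rows. Consider all choices of a probability distribution on each $F_j$ such that $\sum_j\E y_j=0$. They form a polytope, defined by nonnegativity and by $n+\binom m2$ equations. By Lemma \ref{lem:random} it contains a point with $\sum_j\E\Vert y_j\Vert=2L(Z)$. Hence it has a vertex with $\sum_j\E\Vert y_j\Vert\le2L(Z)$.

A vertex has at most $n+\binom m2$ nonzero coordinates. So all but at most $\binom m2$ of its $n$ distributions are point masses. Draw the flows independently from these distributions. We have $\E W=0$, and Lemma \ref{lem:variance} applied to the nonconstant flows gives
\[
\E\Vert W\Vert\le\Big(\tbinom m2\cdot\tbinom m2m\Big)^{1/2}\le\tfrac12m^{5/2}.
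\]
Now take expectations in Lemma \ref{lem:flows}.
\end{proof}

When $m$ is comparable to $n$, there are too many pairs of rows for the flows to cancel well. We therefore keep the flows inside small groups of rows.

\begin{proposition}\label{prop:groups}
$\varphi(Z)\le L(Z)+\frac32mn^{3/4}$.
\end{proposition}

\begin{proof}
Let $1\le g\le m$. Partition the rows uniformly at random into $g$ groups with prescribed sizes, each $\lfloor m/g\rfloor$ or $\lceil m/g\rceil$. For a group $I$ and a column $j$, put
\[
\sigma_{Ij}=\sum_{a\in I}z_{aj},\qquad \Delta=\sum_{I,j}|\sigma_{Ij}| .
\]
Two distinct randomly chosen entries of a column have a product with nonpositive mean, because the column sums to zero. Hence $\E\sigma_{Ij}^2\le|I|$, and
\begin{equation}\label{eq:delta}
\E\Delta\le n\sum_I|I|^{1/2}\le n(gm)^{1/2}.
\end{equation}
If $g=1$, then $\Delta=0$.

In each group $I$ and column $j$, change $|\sigma_{Ij}|$ entries of the majority sign to zero. The new column $\tilde z_j$ sums to zero on every group. Given the partition, let $y_j$ be the sum over the groups of the random flows of $\tilde z_j$, all chosen independently. Then $\sum_j\Vert z_j-\partial y_j\Vert_1=\Delta$. We estimate the other two terms in Lemma \ref{lem:flows}.

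Fix a column $j$ and a group $I$ of size $t$, and let $2q$ be the number of nonzero entries of $z_j$ in $I$. Then $\tilde z_j$ has at most $q\le t/2$ positive entries in $I$, and $\E q=tp_j/m$. The function $q(t-q)/t$ is increasing and concave on $[0,t/2]$. By Lemma \ref{lem:random} and Jensen's inequality, the group contributes at most $t(p_j/m)(1-p_j/m)$ to $\frac12\E\Vert y_j\Vert$. Summing over groups and columns gives
\begin{equation}\label{eq:cost}
\frac12\sum_j\E\Vert y_j\Vert\le L(Z).
\end{equation}

Next condition on the partition, and put $v=\sum_j\tilde z_j$. Since $\sum_jz_j=0$, we have $\Vert v\Vert_1\le\Delta$. The conditional mean of $W(a,b)$ is $(v(a)-v(b))/|I|$ if $a$ and $b$ lie in the same group $I$, and is zero otherwise. So the conditional mean of $W$ has norm at most $\Delta$. There are at most $m^2/(2g)$ pairs within groups, and the conditional mean of $\sum_j\Vert y_j\Vert$ is at most $mn/2$. Lemma \ref{lem:variance} therefore gives
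\begin{equation}\label{eq:total}
\E\Vert W\Vert\le\E\Delta+\tfrac12m^{3/2}(n/g)^{1/2}.
\end{equation}
By Lemma \ref{lem:flows}, (\ref{eq:cost}) and (\ref{eq:total}),
\[
\varphi(Z)\le L(Z)+\tfrac32\E\Delta+\tfrac14m^{3/2}(n/g)^{1/2}.
\]

If $m\le8\sqrt n$, take $g=1$. The error is then at most $(\sqrt8/4)mn^{3/4}$. Otherwise take $g=\lfloor m/(4\sqrt n)\rfloor\ge2$, so that $m/(6\sqrt n)\le g\le m/(4\sqrt n)$. By (\ref{eq:delta}) the error is then at most $(3/4+\sqrt6/4)mn^{3/4}$. Both constants are less than $3/2$.
\end{proof}

\subsection{Flows across a bisection}\label{sec:bisection}

For the exact bound we must make $W$ vanish without exceeding an average of $m/2$ arcs per column. We shall first push $W$ onto the pairs that cross a suitable bisection of the rows, and then cancel it there.

Let $m=2h$, and let $(A,B)$ be a partition of the rows with $|A|=|B|=h$. An arc or a pair of rows is \emph{crossing} if it meets both parts, and \emph{inner} otherwise. A flow is crossing if it vanishes on all inner pairs.

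\begin{lemma}\label{lem:route}
Every $z\in\{0,\pm1\}^m$ with sum zero is the boundary of a crossing integer flow of norm at most $h$.
\end{lemma}

\begin{proof}
Let $\alpha^{\pm}$ and $\beta^{\pm}$ be the numbers of entries $\pm1$ in $A$ and in $B$. Then $\alpha^+-\beta^-=\alpha^--\beta^+$. Call this number $k$. After exchanging $A$ and $B$ if necessary, we have $k\ge0$.

Join each of the $\beta^++\beta^-$ nonzero entries in $B$ by one arc to a distinct entry of the opposite sign in $A$. There remain $k$ positive and $k$ negative entries in $A$. Join them in pairs by paths of two arcs through a row of $B$. All arcs are directed from the positive entry towards the negative one. Their number is $\beta^++\beta^-+2k=\alpha^++\alpha^-\le h$.
\end{proof}

A \emph{token} is a flow $[a,a']+[b,b']$ with $a\ne a'$ in $A$ and $b\ne b'$ in $B$. It has the same boundary and the same norm as the crossing flow $[a,b']+[b,a']$. The next lemma shows that a small inner flow can be removed by converting only a few tokens in this way.

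\begin{lemma}\label{lem:tokens}
Let a finite family of tokens have sum $U$. Then some subfamily with at most $m^2\Vert U\Vert/4$ members also has sum $U$.
\end{lemma}

\begin{proof}
Take a smallest subfamily with sum $U$. None of its nonempty subfamilies has sum zero. Among the arcs of its tokens, link opposite arcs in disjoint pairs for as long as possible. Exactly $\Vert U\Vert$ arcs remain unlinked.

Each token has two arcs, so the links arrange the tokens into open chains and closed chains. A closed chain would have sum zero. Hence all chains are open, and there are $\Vert U\Vert/2$ of them.

Write a chain as $u_1+v_1,\ldots,u_l+v_l$, where the $u_i$ and $v_i$ are arcs and $v_i=-u_{i+1}$ for $i<l$. If $u_i=u_k$ with $i<k$, then the tokens numbered $i,\ldots,k-1$ have sum $u_i-u_k=0$, which is impossible. So $u_1,\ldots,u_l$ are distinct inner arcs, and $l\le2h(h-1)\le m^2/2$.
\end{proof}

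It remains to choose the bisection. Call a column of $Z$ \emph{full} if it has no zero entry. A full column \emph{shows} the ordered quadruple $(a,a',b,b')$ of distinct rows if it is $+1$ at $a,a'$ and $-1$ at $b,b'$.

\begin{lemma}\label{lem:rich}
Let $m\ge4$, and suppose that at least $n/2$ columns of $Z$ are full. Then there is a bisection $(A,B)$ such that every quadruple $(a,a',b,b')$ with $a\ne a'$ in $A$ and $b\ne b'$ in $B$ is shown by at least $n/(2m^4)$ full columns.
\end{lemma}

\begin{proof}
Call a quadruple rare if it is shown by fewer than $n/(2m^4)$ full columns. There are fewer than $m^4$ quadruples, so fewer than $n/2$ full columns show a rare one. Choose a full column that shows no rare quadruple. Let $A$ and $B$ be the sets of its positive and negative entries.
\end{proof}

\subsection{A proof of the exact bound}\label{sec:exact}

By Proposition \ref{prop:walkup}, it suffices to show that $\varphi(Z)\le mn/4$. In the main case we cancel a small remainder by local switches that are present in a random solution, in the spirit of the absorbing method of \citet{rrs}.

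\begin{proof}[Proof of Theorem \ref{th:exact}]
If $m$ is odd, then $p_j\le(m-1)/2$, and hence $L(Z)\le mn/4-n/(4m)$. Proposition \ref{prop:few} gives the result for $n\ge m^{7/2}$. If $m=2$, the two rows of $Z$ are opposite, and $Z$ is a sum of at most $n/2$ basic moves.

So let $m=2h\ge4$ and $n\ge m^{19}$. Let $u$ be the number of columns that are not full. Such a column has $p_j\le h-1$, so
\[
L(Z)=\frac{mn}4-\sum_j\frac{(h-p_j)^2}{m}\le\frac{mn}{4}-\frac um .
\]
If $u\ge m^{7/2}/4$, we are done by Proposition \ref{prop:few}. Hence assume $u<m^{7/2}/4$. Then $u\le n/2$, and we can fix a bisection $(A,B)$ as in Lemma \ref{lem:rich}.

We construct integer flows $y_j$ with
\begin{equation}\label{eq:goal}
\partial y_j=z_j,\qquad \Vert y_j\Vert\le h\qquad(j=1,\ldots,n),
\end{equation}
and with $\sum_jy_j=0$. Lemma \ref{lem:flows} then gives $\varphi(Z)\le nh/2=mn/4$.

\medskip
\noindent\emph{Step 1: a random choice.}
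For a column that is not full, let $y_j$ be a crossing flow from Lemma \ref{lem:route}. For the full columns, let the $y_j$ be independent random flows on all $m$ rows. Each of these is a uniform perfect matching directed from the positive entries to the negative ones. Thus (\ref{eq:goal}) holds.

Put $W=\sum_jy_j$. Since $\sum_j\nabla z_j=0$, Lemma \ref{lem:random} gives
\[
\E W=\sum_{j\text{ not full}}\Big(y_j-\frac{\nabla z_j}{m}\Big).
\]
Both flows in each summand have norm at most $h$. Hence
\[
\Vert\E W\Vert\le um\le\tfrac14m^{9/2}\le\tfrac14m^{3/2}\sqrt n .
\]
Lemma \ref{lem:variance}, applied to the full columns, gives $\E\Vert W-\E W\Vert\le\frac12m^{3/2}\sqrt n$. By Markov's inequality, with probability at least $5/8$ we have
\begin{equation}\label{eq:small}
\Vert W\Vert\le2m^{3/2}\sqrt n .
\end{equation}

Let $a\ne a'$ lie in $A$ and $b\ne b'$ lie in $B$. If a full column shows $(a,a',b,b')$, its matching contains both $[a,b]$ and $[a',b']$ with probability $1/(h(h-1))\ge4/m^2$. So the number of full columns containing both arcs is a sum of independent indicators, with mean $\mu\ge2n/m^6$. By Chebyshev's inequality it is less than $\mu/2$ with probability at most $4/\mu\le2m^6/n$.

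Summed over all quadruples, these probabilities are at most $2m^{10}/n<5/8$. We can therefore fix the flows so that (\ref{eq:small}) holds together with the following property.
\begin{itemize}
\item[$(*)$] For all $a\ne a'$ in $A$ and $b\ne b'$ in $B$, at least $n/m^6$ of the matchings contain both $[a,b]$ and $[a',b']$.
\end{itemize}

\medskip
\noindent\emph{Step 2: the inner pairs.}
A perfect matching of the rows has as many arcs inside $A$ as inside $B$, since $|A|=|B|$. In each full column, pair these arcs into tokens. The other columns have no inner arcs. So the sum $U$ of all tokens is the restriction of $W$ to the inner pairs.

By Lemma \ref{lem:tokens}, some set of at most $m^2\Vert W\Vert/4$ tokens has sum $U$. Replace each token $[a,a']+[b,b']$ of this set by $[a,b']+[b,a']$ in its own column. The flow of each full column is still a perfect matching, and (\ref{eq:goal}) is preserved. No crossing arc has been removed, so $(*)$ is preserved as well.

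The new total flow $W'$ is crossing. By (\ref{eq:small}),
\[
\Vert W'\Vert\le\Vert W\Vert+\tfrac12m^2\Vert W\Vert\le2m^{7/2}\sqrt n .
\]

\medskip
\noindent\emph{Step 3: the crossing pairs.}
We have $\partial W'=\sum_jz_j=0$. Hence the $h\times h$ array $\{W'(a,b)\}_{a\in A,\,b\in B}$ has zero row sums and column sums, so it is itself a move. By Proposition \ref{prop:walkup}, $-W'$ is a sum of $K$ flows of the form
\[
[a,b']+[a',b]-[a,b]-[a',b']\qquad(a\ne a'\text{ in }A,\quad b\ne b'\text{ in }B),
\]
where
\[
K\le\tfrac12\Vert W'\Vert\le m^{7/2}\sqrt n\le n/m^6 .
\]
The last inequality is the hypothesis $n\ge m^{19}$.

Take these $K$ flows in turn. For each one, $(*)$ provides a full column that contains $[a,b]$ and $[a',b']$ and has not yet been used in this step. In that column replace the two arcs by $[a,b']$ and $[a',b]$. This preserves (\ref{eq:goal}) and adds the required flow to the total. After $K$ replacements the total flow is zero, as required.
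\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that $1/4$ is the correct constant for the diameter of interchange graphs, and that Brualdi's bound holds exactly for $n\ge m^{19}$. The exponents $3/4$ and $19$ come from second moment estimates and have not been optimized.

The exact conjecture remains open for tables whose two dimensions are closer to each other, and in particular for square tables. By Theorem \ref{th:asym} and its transpose, a large square counterexample would have almost all of its row sums and column sums close to $n/2$, and its diameter would exceed $n^2/4$ by at most $\frac32n^{7/4}$.

The proof of Theorem \ref{th:exact} needs many columns in two places. First, the remainder $W'$ must be small compared with the number of available switches. Second, Lemma \ref{lem:rich} must supply switches for every quadruple. For square tables the corresponding averaging argument reaches only most quadruples, so the exceptional ones would need separate treatment.

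Corollary \ref{cor:cycles}(i) may be compared with the lower bounds of \citet{hmssy} for feedback arc sets in Eulerian digraphs. Its error term is significant for sparse digraphs. It would be interesting to know whether the term $e^2/(4mn)$ is asymptotically valid for them as well.

\begin{thebibliography}{99}

\bibitem[Brualdi(1980)]{brualdi}
R.~A. Brualdi. Matrices of zeros and ones with fixed row and column sum vectors. \emph{Linear Algebra Appl.}, 33:159--231, 1980.

\bibitem[Brualdi and Shen(2002)]{bs}
R.~A. Brualdi and J.~Shen. Disjoint cycles in Eulerian digraphs and the diameter of interchange graphs. \emph{J. Combin. Theory Ser. B}, 85:189--196, 2002.

\bibitem[Diaconis and Sturmfels(1998)]{ds}
P.~Diaconis and B.~Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.}, 26:363--397, 1998.

\bibitem[Hara and Takemura(2009)]{ht}
H.~Hara and A.~Takemura. Connecting tables with zero-one entries by a subset of a Markov basis. arXiv:0908.4461, 2009.

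\bibitem[Hara et~al.(2007)]{hty}
H.~Hara, A.~Takemura and R.~Yoshida. Markov bases for two-way subtable sum problems. arXiv:0708.2312, 2007.

\bibitem[Huang et~al.(2013)]{hmssy}
H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov and R.~Yuster. Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs. \emph{Combin. Probab. Comput.}, 22:859--873, 2013.

\bibitem[Qian(1999)]{qian}
J.~Qian. On the upper bound of the diameter of interchange graphs. \emph{Discrete Math.}, 195:277--285, 1999.

\bibitem[R\"odl et~al.(2006)]{rrs}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem[Ryser(1957)]{ryser}
H.~J. Ryser. Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.}, 9:371--377, 1957.

\bibitem[Shen and Yuster(2002)]{sy}
J.~Shen and R.~Yuster. A note on the number of edges guaranteeing a $C_4$ in Eulerian bipartite digraphs. \emph{Electron. J. Combin.}, 9:N6, 2002.

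\bibitem[Starr(1969)]{starr}
R.~M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica}, 37:25--38, 1969.

\bibitem[Takemura and Aoki(2005)]{ta}
A.~Takemura and S.~Aoki. Distance-reducing Markov bases for sampling from a discrete sample space. \emph{Bernoulli}, 11:793--813, 2005.

\bibitem[Walkup(1965)]{walkup}
D.~W. Walkup. Minimal interchanges of $(0,1)$-matrices and disjoint circuits in a graph. \emph{Canad. J. Math.}, 17:831--838, 1965.

\bibitem[Yuster(2005)]{yuster}
R.~Yuster. Packing 4-cycles in Eulerian and bipartite Eulerian tournaments with an application to distances in interchange graphs. \emph{Ann. Comb.}, 9:117--124, 2005.

\end{thebibliography}
\end{document}
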